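\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Dim}{Dim}
\DeclareMathOperator{\Bin}{Bin}

\title{A Nearly Tight Sauer--Shelah Lemma for the $k$-Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $k$-dimension of a class of functions from $[m]$ to $[n]$ extends the VC, Natarajan and Steele dimensions. Daniely, Schapira and Shahaf bounded the size of a class of $k$-dimension $d$, applied the bound to truthful mechanisms, and asked for sharper upper and lower bounds. We give both. We lower the exponent of $\binom nk$ in their bound from $d$ to $\E\min\{d,\Bin(m,1/k)\}$, and we construct classes showing that the new exponent is optimal up to an additive $O(\sqrt{d\log d})$, for all $k$ and $m$. In particular, the size of the largest class of Natarajan dimension $d$ depends on the number of labels as $n^{(2-o(1))d}$ when $m\ge 2d$ and $d$ is large. Earlier constructions reach $n^{1.7d}$.
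\end{abstract}

\section{Introduction}

In a combinatorial auction, $m$ items are divided among $n$ bidders, and so an outcome is a function from $[m]$ to $[n]$. A maximal-in-range mechanism fixes a bank of such functions and optimizes over it exactly. One way to rule out efficient mechanisms of this kind is to show that a good bank must be large, that a large bank must shatter many items, and that a hard problem can be embedded in the shattered items~\cite{PSS,BDF,DSS}. The middle step is purely combinatorial: how large can a bank be if it shatters few items?

Daniely, Schapira and Shahaf~\cite{DSS} introduced the $k$-dimension for this purpose and proved a Sauer--Shelah Lemma for it. The same lemma has since been used in list learning~\cite{CP} and topological dynamics~\cite{GMRT}. Its dependence on $n$ has remained unsettled, even for $k=2$, where the question goes back to Haussler and Long~\cite{HL} and to Fischer and Matou\v{s}ek~\cite{FM}. Hanneke, Meng, Moran and Shaeiri~\cite{HMMS} recently obtained a sharp lemma for a different parameter, the DS dimension, and suggested that the exponential dependence on $k$ in the bound of~\cite{DSS} may be too pessimistic.

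We prove a stronger form of the lemma of~\cite{DSS}, together with a lower bound that matches its exponent asymptotically in the dimension.

\subsection{Sharpening the Generalized Sauer--Shelah Lemma}

We start with the notions of~\cite{DSS}.

\begin{definition}[\bf $k$-dimension]
Let $n\ge k\ge2$ and $\ch\subset[n]^{[m]}$. A set $A\subset[m]$ is {\bf $k$-shattered} by $\ch$ if $\prod_{a\in A}Y_a\subset\ch|_A$ for some $k$-element sets $Y_a\subset[n]$. The {\bf $k$-dimension} $\Dim_k(\ch)$ is the size of a largest $k$-shattered set. We write $M_{n,k}(d,m)$ for the largest size of a class $\ch\subset[n]^{[m]}$ with $\Dim_k(\ch)\le d$.
\end{definition}

The case $k=2$ is the Natarajan dimension~\cite{Nat}. For $n=k$ the extremal size is known exactly~\cite{Sauer,Shelah,Steele}, and equals
\[
\Phi_k(d,m):=\sum_{i=0}^d\binom mi(k-1)^{m-i}.
\]

\begin{theorem}[\cite{DSS}]\label{thm:dss}
$M_{n,k}(d,m)\le\sum_{i=0}^d\binom mi(k-1)^{m-i}\binom nk^i$.
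\end{theorem}

Charikar and Pabbaraju~\cite{CP} proved a similar bound. The best refinement we know of, by Gao, Ma, Rong and Tran~\cite{GMRT}, is $(k-1)^{m-d}\sum_{i=0}^d\binom{m-i-1}{d-i}\binom nk^{d-i}n^i$. For $m>d$, all three bounds have degree $kd$ in $n$.

Throughout, $X_m$ is a $\Bin(m,1/k)$ random variable, and
\[
\mu_k(d,m):=\E\min\{d,X_m\}\le\min\{d,m/k\}.
\]

\begin{theorem}[\bf Upper bound]\label{thm:upper}
For all $n\ge k\ge2$ and $d,m\ge0$,
\begin{equation}\label{eq:upper}
M_{n,k}(d,m)\le\Phi_k(d,m)\binom nk^{\mu_k(d,m)}.
\end{equation}
More generally, for every integer $s\ge k$ and every real $\lambda\ge1$,
\begin{equation}\label{eq:general}
M_{n,k}(d,m)\le\Big(\frac sk\Big)^m\lambda^{\mu_k(d,m)}\sum_{i=0}^d\binom mi(k-1)^{m-i}\left(\frac{\binom nk}{\lambda\binom sk}\right)^i.
\end{equation}
\end{theorem}

Inequality~\eqref{eq:upper} is the case $s=k$, $\lambda=\binom nk$, and Theorem~\ref{thm:dss} is the case $s=k$, $\lambda=1$. The exponent of $n$ in~\eqref{eq:upper} is $k\mu_k(d,m)$, which is strictly below $kd$ whenever $d\ge1$. It also contains several classical results: (1) for $n=k$ we recover the bounds of Sauer, Shelah and Steele; (2) for $m=d+1$ the exponent is $d+1-k^{-d}$, as in Erd\H{o}s's theorem on complete partite hypergraphs~\cite{Erdos} and, for $d=1$, the K\H{o}v\'ari--S\'os--Tur\'an theorem~\cite{KST}; and (3) for $d=1$ it is $k(1-(1-1/k)^m)$, which for $k=2$ and $m=3$ is the exponent $7/4$ of~\cite{FM}. The proof, in Appendix~\ref{apx:upper}, combines the induction of~\cite{DSS,HL} with the convexity argument behind~\cite{KST,Erdos}.

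Our second theorem shows that little room is left in~\eqref{eq:upper}. Let
\[
u=u(d):=\Big\lceil\sqrt{2(d+1)\ln(2d+2)}\,\Big\rceil.
\]

\begin{theorem}[\bf Lower bound]\label{thm:lower}
For all $n\ge k\ge2$ and $m\ge d\ge1$,
\[
M_{n,k}(d,m)\ge2^{-8kd}\,\Phi_k(d,m)\binom nk^{\min\{d,m/k\}-u}.
\]
\end{theorem}

The two bounds differ by a factor of at most $2^{8kd}\binom nk^u$, which does not depend on $m$. Since $\binom nk\ge(n/k)^k$, we conclude that, uniformly over $k$ and $m\ge kd$,
\begin{equation}\label{eq:asym}
M_{n,k}(d,m)=\Phi_k(d,m)\binom nk^{(1-o(1))d}\qquad\text{as }d\to\infty\text{ and }n/k\to\infty.
\end{equation}

The idea behind Theorem~\ref{thm:lower} is as follows. Suppose that there are $w$ items, and that we forbid a few random assignments of $t$ items, where $t$ is much smaller than $d$. A function is lost if one of its $\binom wt$ restrictions is forbidden. A product $\prod_{a\in A}Y_a$ with $|A|=d+1$ cannot be realized if one of the $\binom{d+1}tk^t$ assignments inside it is forbidden. The first count is roughly $(w/kd)^t$ times the second. Hence, as soon as $w$ is slightly below $kd$, we can destroy every product while keeping nearly $n^w$ functions. The gain comes from using constraints on far fewer than $d+1$ items, since each of them takes part in destroying products on many different sets $A$.

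\subsection{Tightness Results}

Table~\ref{table} compares our bounds with earlier ones.

\begin{table}[h]
\caption{The exponent of $n$ in $M_{n,k}(d,m)$, as $n\to\infty$}\label{table}
\begin{center}
\begin{tabular}{|l|c|c|c|c|}
\hline
 & \textbf{Earlier lower} & \textbf{New lower} & \textbf{New upper} & \textbf{Earlier upper}\\ \hline
$k=2$, $m\ge3d$ & $17d/10$ \cite{FX} & $2d-2u$ & $2\mu_2(d,m)$ & $2d$ \cite{HL}\\ \hline
$m\ge kd$ & $d$ \cite{DSS} & $kd-ku$ & $k\mu_k(d,m)$ & $kd$ \cite{DSS,GMRT}\\ \hline
$m=kd$, $k$ fixed & $d$ \cite{DSS} & $kd-O(\sqrt{d\log d})$ & $kd-\Omega(\sqrt d)$ & $kd$ \cite{DSS,GMRT}\\ \hline
\end{tabular}
\end{center}
{\em The last column omits the special cases (2) and (3) above. For general $k$ we list the lower bound stated in the literature on the $k$-dimension. Counting cliques in a random graph already gives $kd/4$ (Corollary~\ref{cor:small}).}
\end{table}

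\noindent{\bf The Natarajan dimension.} Fischer and Matou\v{s}ek~\cite{FM} improved the lower bound of~\cite{HL} on the exponent from $d$ to a value below $d+1$. For $d=1$ and $m=3$, their exponent $3/2$ was raised to $5/3$ by Coulter, Matthews and Timmons~\cite{CMT} and to $17/10$ by Fang and Xu~\cite{FX}. A product of $d$ copies of the last construction gives $17d/10$, the best bound we can extract from earlier work. Theorem~\ref{thm:lower} gives $(2-o(1))d$, which is asymptotically optimal. For small $d$ it does not improve on~\cite{FX}.

\vspace{0.05in}\noindent{\bf The role of the binomial distribution.} For fixed $k$ and $m=kd$, the central limit theorem gives $d-\mu_k(d,m)=\Theta(\sqrt d)$. Our bounds therefore determine the second-order term of the exponent up to a factor of $O(\sqrt{\log d})$. For $d<m\le kd$, Theorem~\ref{thm:upper} saves $k\,\E(X_m-d)_+$ over the trivial exponent $m$. This saving can be exponentially small in $d$, and we show that it is correct up to a factor of $2(d+1)^2$ (Theorem~\ref{thm:saving}). When $m$ is much larger than $kd$, the gain of Theorem~\ref{thm:upper} over Theorem~\ref{thm:dss} is negligible. By~\eqref{eq:asym}, the leading term of the exponent cannot be improved in that range.

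\vspace{0.05in}\noindent{\bf Allocation banks and list learning.} We determine asymptotically how many items a bank of a given size must $k$-shatter. This marks the limit of counting arguments for banks. It does not yield new inapproximability ratios, for which see Qiu and Weinberg~\cite{QW}. We also show that the list-DS dimension can exceed the $k$-dimension by a factor of $\Omega(k)$ with only $2k$ labels, which answers a question of~\cite{HMMS} up to a logarithmic factor.

\subsection{Organization}

Section~\ref{sec:dense} constructs dense classes of small dimension on few items. Section~\ref{sec:lift} extends them to any number of items and proves Theorem~\ref{thm:lower}. Section~\ref{sec:apps} contains the applications. The Appendix proves Theorem~\ref{thm:upper} and lists open questions.

\section{Shattering vs.\ Density}\label{sec:dense}

In this section the set of items is $[w]$, and $D=d+1\le w$. Subsets of $k$-shattered sets are $k$-shattered, so $\Dim_k(\ch)\le d$ if and only if no set of size exactly $D$ is $k$-shattered.

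\subsection{Forbidding Short Patterns}

\begin{definition}
A {\bf $t$-pattern} is a function $f:T\to[n]$ with $T\in\binom{[w]}t$. A {\bf box} consists of a set $A\in\binom{[w]}D$ and sets $Y_a\in\binom{[n]}k$ for $a\in A$. The pattern $f$ {\bf lies in} the box if $T\subset A$ and $f(a)\in Y_a$ for all $a\in T$.
\end{definition}

The number of boxes is $N:=\binom wD\binom nk^D$. For $1\le t\le D$ let
\[
\gamma_t:=\frac{\binom wt}{(k^t-1)\binom Dt}.
\]

\begin{lemma}\label{lem:random}
For every $1\le t\le D$ and $0<\eta<1$,
\[
M_{n,k}(d,w)\ge(1-\eta)\,(\eta/N)^{\gamma_t}\,n^w.
\]
\end{lemma}

For $t=D=w$ this is the usual first-moment argument for Zarankiewicz-type problems. For $t=D=2$ it counts cliques in a random $K_{k,k}$-free graph, a problem of the kind studied by Alon and Shikhelman~\cite{AS}. We will mostly take $t$ much smaller than $D$.

\begin{proof}
Let $L=(k^t-1)\binom Dt$ and $q=(\eta/N)^{1/L}$. Declare each $t$-pattern \emph{allowed} with probability $q$, independently. Let $\ch$ consist of the functions $h:[w]\to[n]$ whose restrictions to all $t$-element sets are allowed.

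Call a box \emph{open} if every $t$-pattern lying in it is allowed, and let $\mathcal E$ be the event that no box is open. If $\prod_{a\in A}Y_a\subset\ch|_A$, then every pattern lying in this box is a restriction of a member of $\ch$, and so the box is open. Thus $\mathcal E$ implies $\Dim_k(\ch)\le d$.

Fix $h:[w]\to[n]$. We have $\Pr[h\in\ch]=q^{\binom wt}=(\eta/N)^{\gamma_t}$. Exactly $k^t\binom Dt$ patterns lie in a given box, and at most $\binom Dt$ of them are restrictions of $h$. The others, at least $L$ in number, are independent of the event $h\in\ch$. Conditioned on this event, the box is therefore open with probability at most $q^L=\eta/N$. By a union bound, $\Pr[\mathcal E\mid h\in\ch]\ge1-\eta$. Summing over $h$,
\[
\E\big[|\ch|\cdot1_{\mathcal E}\big]=\sum_h\Pr[h\in\ch]\,\Pr[\mathcal E\mid h\in\ch]\ge(1-\eta)(\eta/N)^{\gamma_t}n^w.
\]
Hence in some outcome $\mathcal E$ holds and $|\ch|$ is at least this large.
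\end{proof}

It remains to choose $t$. The same ratio of binomial coefficients is optimized in the factorial-moment proof of the Chernoff bound by Schmidt, Siegel and Srinivasan~\cite{SSS}.

\begin{lemma}\label{lem:gamma}
If $v\ge1$ is an integer and $D\le w\le k(D-v)$, then $v<D$ and $\gamma_v\le2e^{-v^2/(2D)}$.
\end{lemma}

\begin{proof}
The first claim holds because $w>0$. Since $k^v-1\ge k^v/2$,
\[
\gamma_v\le2\prod_{j=0}^{v-1}\frac{w-j}{k(D-j)}\le2\prod_{j=0}^{v-1}\frac{D-v}{D-j}\le2\prod_{j=0}^{v-1}\Big(1-\frac{v-j}D\Big)\le2e^{-v(v+1)/(2D)}.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:dense}
For all $n\ge k\ge2$, $d\ge1$ and $1\le w\le\max\{d,\,k(d+1-u)\}$,
\[
M_{n,k}(d,w)\ge\frac{n^w}{4ek\binom nk}.
\]
\end{corollary}

\begin{proof}
If $w\le d$, take all functions. Otherwise $D\le w\le k(D-u)$. As $u^2\ge2D\ln(2D)$, Lemma~\ref{lem:gamma} gives $\gamma_u\le1/D$. Also $\binom wD\le(ew/D)^D\le(ek)^D$, and therefore
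\[
(2N)^{\gamma_u}\le(2N)^{1/D}\le2ek\binom nk.
\]
Apply Lemma~\ref{lem:random} with $t=u$ and $\eta=1/2$.
\end{proof}

\subsection{The Saving over the Trivial Exponent}

A more careful choice of $t$ recovers the binomial tail of Theorem~\ref{thm:upper}.

\begin{theorem}\label{thm:saving}
Fix $k,d,m$ with $d<m\le kd$, and let $\tau=\E(X_m-d)_+$. As $n\to\infty$,
\[
M_{n,k}(d,m)=O\big(n^{m-k\tau}\big)\qquad\text{and}\qquad M_{n,k}(d,m)=\Omega\big(n^{m-2(d+1)^2k\tau}\big).
\]
\end{theorem}

\begin{proof}
The first bound is~\eqref{eq:upper}, because $k\mu_k(d,m)=m-k\tau$. For the second, Lemma~\ref{lem:random} with $w=m$ and $\eta=1/2$ gives $M_{n,k}(d,m)=\Omega(n^{m-kD\gamma_t})$ for every $t$. It suffices to find $t$ with $\gamma_t\le2D\tau$.

Let $p=1/k$ and $r=m-D\ge0$. In independent trials with success probability $p$, the probability that exactly $j$ successes precede the $(r+1)$-th failure is
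\[
b_j=\binom{r+j}jp^j(1-p)^{r+1}.
\]
At most $d$ successes precede this failure if and only if the first $m=r+1+d$ trials contain at most $d$ successes. So $\sum_{j=0}^db_j=\Pr[X_m\le d]$. A median of a binomial distribution is at most the ceiling of its mean~\cite{KB}, and $\lceil m/k\rceil\le d$. Hence this sum is at least $1/2$, and $b_j\ge1/(2D)$ for some $0\le j\le d$.

Take $t=D-j$. Then $\binom mt/\binom Dt=\binom mD/\binom{r+j}j$ and $k^t-1\ge(1-p)k^t$. It follows that
\[
\gamma_t\le\frac{\binom mDp^{D-j}}{\binom{r+j}j(1-p)}=\frac{\Pr[X_m=D]}{b_j}\le2D\tau.\qedhere
\]
\end{proof}

\section{Lower Bounds for Any Number of Items}\label{sec:lift}

Padding the classes of Section~\ref{sec:dense} with dummy items would lose the factor $\Phi_k(d,m)$. We recover this factor in two steps. Both are routine, and we claim no novelty for them (compare the classes of size $\Omega(m^d)$ in~\cite{FM}).

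\vspace{0.05in}\noindent{\bf Step I: Choosing blocks of items.} Let $1\le d\le w\le m$. A family $\cb\subset\binom{[m]}w$ is a {\bf $d$-packing} if any two distinct members share fewer than $d$ items. Consider an inclusion-maximal $d$-packing. Every $w$-set shares at least $d$ items with some member, and each member accounts for at most $\binom wd\binom{m-d}{w-d}$ such sets. Thus
\begin{equation}\label{eq:packing}
|\cb|\ge\frac{\binom mw}{\binom wd\binom{m-d}{w-d}}=\frac{\binom md}{\binom wd^2}.
\end{equation}

\noindent{\bf Step II: Placing a dense class on each block.}

\begin{lemma}\label{lem:lift}
Let $n\ge2k-1$, let $1\le d\le w\le m$, and let $\cb\subset\binom{[m]}w$ be a $d$-packing. Then
\[
M_{n,k}(d,m)\ge|\cb|\,(k-1)^{m-w}\,M_{n-k+1,k}(d,w).
\]
\end{lemma}

\begin{proof}
Call the labels $1,\ldots,k-1$ \emph{low} and the other $n-k+1$ labels \emph{high}. For each $B\in\cb$, fix a class $\ch_B$ of $M_{n-k+1,k}(d,w)$ functions from $B$ to the high labels, with $\Dim_k(\ch_B)\le d$. Let $\ch$ consist of all $h$ such that, for some $B\in\cb$, we have $h|_B\in\ch_B$ and $h$ is low outside $B$. The block $B$ is the set of items on which $h$ is high, so it is determined by $h$. Hence $\ch$ has the claimed size.

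Suppose that $\prod_{a\in A}Y_a\subset\ch|_A$ with $|A|=d+1$ and $|Y_a|=k$. Each $Y_a$ contains a high label $y_a$. The block $B$ of a function realizing $(y_a)_{a\in A}$ contains $A$.

If some $Y_{a_0}$ contains a low label, replace $y_{a_0}$ by that label. The block $B'$ of a function realizing the new assignment contains $A\setminus\{a_0\}$ but not $a_0$. Then $B'\ne B$ and $|B\cap B'|\ge d$, which is impossible.

So all labels in all the sets $Y_a$ are high. Every assignment in $\prod_aY_a$ is then realized by a function whose block contains $A$, and the only such block is $B$. This means that $\ch_B$ $k$-shatters $A$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Write $C=\binom nk$. The functions from $[m]$ to $[k]$ that take the value $k$ at most $d$ times form a class of size $\Phi_k(d,m)$ and $k$-dimension at most $d$. If $n<2k$ then $C^d\le4^{kd}$, and this class suffices. Assume now that $n\ge2k$, and set
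\[
w=\max\big\{d,\ \min\{m,\ k(d+1-u)\}\big\}.
\]
Since $u\ge1$ and $m\ge d$, we have $d\le w\le\min\{m,kd\}$ and
\begin{equation}\label{eq:w}
w/k-1\ge\min\{d,m/k\}-u.
\end{equation}
We combine Lemma~\ref{lem:lift}, inequality~\eqref{eq:packing}, and Corollary~\ref{cor:dense} applied to $n-k+1$ labels. Using $\binom wd\le2^w$ and $\binom{n-k+1}k\le C$, we get
\[
M_{n,k}(d,m)\ge\frac{\binom md(k-1)^m}{4^w\cdot4ekC}\left(\frac{n-k+1}{k-1}\right)^w.
\]
As $n\ge2k$ and $C\le(en/k)^k$,
\[
\frac{n-k+1}{k-1}\ge\frac n{2k}\ge\frac{C^{1/k}}{2e}.
\]
Every subset of $[m]$ of size at most $d$ lies in a subset of size $d$, so $\Phi_k(d,m)\le2^d\binom md(k-1)^m$. Altogether,
\[
M_{n,k}(d,m)\ge\frac{\Phi_k(d,m)\,C^{w/k-1}}{2^d\cdot4ek\cdot(8e)^w}.
\]
We have $2^d\le2^{kd/2}$, $4ek\le5^{kd}$ and $w\le kd$. The denominator is therefore at most $(\sqrt2\cdot5\cdot8e)^{kd}\le2^{8kd}$, and the theorem follows from~\eqref{eq:w}.
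\end{proof}

The factor $2^{-8kd}$ is wasteful when $n$ is small. The next corollary gives an explicit base instead.

\begin{corollary}\label{cor:base}
For fixed $k\ge2$ and $n\ge2k-1$,
\[
\liminf_{d\to\infty}\ \liminf_{m\to\infty}\left(\frac{M_{n,k}(d,m)}{\Phi_k(d,m)}\right)^{1/d}\ge\left(\frac{n-k+1}k\right)^k.
\]
\end{corollary}

In particular, the base $\binom n2$ in the Haussler--Long bound cannot be replaced by anything below $(n-1)^2/4$.

\begin{proof}
Let $w=k(d+1-u)$, which is at least $d$ for large $d$. By R\"odl's theorem~\cite{Rodl}, for fixed $d\le w$ and $m\to\infty$ there are $d$-packings of $w$-sets of size $(1-o(1))\binom md/\binom wd$. Also, $\Phi_k(d,m)\sim\binom md(k-1)^{m-d}$. Lemma~\ref{lem:lift} and Corollary~\ref{cor:dense} give
\[
\liminf_{m\to\infty}\frac{M_{n,k}(d,m)}{\Phi_k(d,m)}\ge\frac{(k-1)^{d-w}(n-k+1)^w}{4ek\binom nk\binom wd}.
\]
As $d\to\infty$, we have $w/d\to k$ and $\binom wd^{1/d}\to k^k/(k-1)^{k-1}$. Take $d$-th roots.
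\end{proof}

Theorem~\ref{thm:lower} is uninformative when $u\ge d$. The exponent of $n$ is nevertheless of order $kd$ for every $d$.

\begin{corollary}\label{cor:small}
For fixed $k\ge3$ and $d\ge1$, $M_{n,k}(d,m)=\Omega\big(m^d(k-1)^mn^{kd/4}\big)$ as $m,n\to\infty$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:random} in dimension $1$, with $t=2$ and $w=\lceil k/2\rceil$. The resulting exponent of $n$ is
\[
w-2k\gamma_2=w\Big(1-\frac{k(w-1)}{k^2-1}\Big)\ge\frac w2\ge\frac k4.
\]
A product of $d$ such classes on disjoint sets of items has $k$-dimension at most $d$, since a shattered set meets each factor in at most one item. Now apply Lemma~\ref{lem:lift} and~\eqref{eq:packing} with blocks of size $dw$.
\end{proof}

\section{Implications for Allocation Banks and List Learning}\label{sec:apps}

We identify a bank of partitions of $m$ items among $n$ bidders with a class $\ch\subset[n]^{[m]}$. The next two corollaries give the number of shattered items that follows from the size of the bank alone. In both, the new part is the construction.

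\begin{corollary}
Fix $k\ge2$ and $0<\alpha<1$. As $m,n\to\infty$, the smallest $k$-dimension of a bank with at least $n^{\alpha m}$ partitions is $(\alpha/k+o(1))m$.
\end{corollary}

\begin{proof}
If such a bank has $k$-dimension $d$, then $n^{\alpha m}\le k^mn^{kd}$ by~\eqref{eq:upper}, and so $d\ge(\alpha/k-o(1))m$.

Conversely, let $w=\lceil\alpha m\rceil+k+1$, which is at most $m$ for large $m$. The least $d$ with $k(d+1-u(d))\ge w$ is $(\alpha/k+o(1))m$. For $n\ge4ek$, Corollary~\ref{cor:dense} gives at least $n^{\alpha m}$ partitions of $w$ items with $k$-dimension at most $d$. Give the remaining items to bidder $1$.
\end{proof}

\begin{corollary}
Fix $n\ge k\ge2$ and $\epsilon>0$. Every bank with at least $\epsilon n^m$ partitions has $k$-dimension at least $m/k-\sqrt{m/(k\epsilon)}$. Some bank with $(1-O(1/m))n^m$ partitions has $k$-dimension at most $m/k+O(\sqrt{m\log m})$.
\end{corollary}

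\begin{proof}
Taking $s=n$ and $\lambda=1$ in~\eqref{eq:general} gives $M_{n,k}(d,m)\le n^m\Pr[X_m\le d]$. (This case also follows from Steele's bound by averaging.) The first claim now follows from Chebyshev's inequality.

For the second claim, let $v=\lceil2\sqrt{m\ln m}\rceil$, $D=\lceil m/k\rceil+v$ and $w=m$. For large $m$ we have $D\le m\le k(D-v)$, so $\gamma_v\le2/m^2$ by Lemma~\ref{lem:gamma}. Since $\ln N=O(m)$, Lemma~\ref{lem:random} with $t=v$ and $\eta=1/m$ gives the required bank.
\end{proof}

We turn to list learning. Let $\ell=k-1$, so that $\Dim_k$ is the $\ell$-Natarajan dimension of~\cite{HMMS}. The {\bf $\ell$-DS dimension} of $\ch$ is the largest size of a set $A$ for which some nonempty $P\subset\ch|_A$ has the following property: for every $f\in P$ and $a\in A$, at least $\ell$ other members of $P$ differ from $f$ only at $a$.

\begin{theorem}[\cite{HMMS}]\label{thm:hmms}
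If $\ch\subset[n]^{[w]}$ has $\ell$-DS dimension $\Delta$, then $|\ch|\le\sum_{i=0}^\Delta\binom wi(n-\ell)^i\ell^{w-i}$.
\end{theorem}

The authors of~\cite{HMMS} ask whether a factor of $\ell$ is needed when the $\ell$-DS dimension is bounded in terms of $\Dim_k(\ch)\log n$. The next corollary shows that a factor of $\Omega(\ell/\log\ell)$ is needed.

\begin{corollary}
As $d\to\infty$, uniformly in $k$, there is a class with $2k$ labels whose $k$-dimension is at most $d$ and whose $(k-1)$-DS dimension is at least $(\frac12-o(1))kd$.
\end{corollary}

\begin{proof}
Let $n=2k$ and $w=k(d+1-u)$. Corollary~\ref{cor:dense} gives a class of $k$-dimension at most $d$ and size at least $n^w/(4ek4^k)$. Suppose that its $(k-1)$-DS dimension $\Delta$ is below $w/2$. By Theorem~\ref{thm:hmms} and Hoeffding's inequality,
\[
\frac1{4ek4^k}\le\Pr\Big[\Bin\Big(w,\frac{k+1}{2k}\Big)\le\Delta\Big]\le e^{-2(w/2-\Delta)^2/w}.
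\]
Hence $\Delta\ge w/2-O(\sqrt{wk})=(\frac12-o(1))kd$.
\end{proof}

\section*{Appendix}
\appendix

\section{Proof of Theorem~\ref{thm:upper}}\label{apx:upper}

Fix $n$, $k$ and an integer $s\ge k$. We abbreviate $M=M_{n,k}$ and $\mu=\mu_k$, and set $M(-1,m)=0$. The recursion of~\cite{DSS} amounts to the inequality $a\le k-1+\binom ak$. We replace it by a family of inequalities, and choose a different member at each step of the induction.

\begin{lemma}\label{lem:ineq}
For every integer $a\ge0$ and every real $x\ge1$,
\[
a\le\frac sk\left((k-1)x+x^{1-k}\,\frac{\binom ak}{\binom sk}\right).
\]
\end{lemma}

\begin{proof}
Let $r=\binom ak/\binom sk$. If $a\ge s$, then $r=\prod_{j=0}^{k-1}\frac{a-j}{s-j}\ge(a/s)^k$. By the AM--GM inequality, $(k-1)x+x^{1-k}r\ge kr^{1/k}\ge ka/s$.

If $a<s$, then $r$ is the probability that a random $k$-subset of $[s]$ lies in $[a]$. A union bound gives $r\ge1-k(s-a)/s$, that is, $k-1+r\ge ka/s$. This is the claim for $x=1$. Since $r\le1$, the function $(k-1)x+x^{1-k}r$ is nondecreasing for $x\ge1$.
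\end{proof}

\begin{lemma}\label{lem:rec}
For every $d\ge0$, $m\ge1$ and real $x\ge1$,
\[
M(d,m)\le\frac sk\left((k-1)x\,M(d,m-1)+x^{1-k}\,\frac{\binom nk}{\binom sk}\,M(d-1,m-1)\right).
\]
\end{lemma}

\begin{proof}
Let $\Dim_k(\ch)\le d$ and $\cg=\ch|_{[m-1]}$, so that $|\cg|\le M(d,m-1)$. For $g\in\cg$, let $a(g)$ be the number of extensions of $g$ in $\ch$. For $Y\in\binom{[n]}k$, let $\cg_Y$ be the set of $g\in\cg$ that have an extension in $\ch$ with value $y$ at $m$, for every $y\in Y$.

If $\cg_Y$ $k$-shatters $A$, then $\ch$ $k$-shatters $A\cup\{m\}$. Hence $|\cg_Y|\le M(d-1,m-1)$; in particular, $\cg_Y$ is empty when $d=0$. Counting the pairs $(g,Y)$ with $g\in\cg_Y$,
\[
\sum_{g\in\cg}\binom{a(g)}k=\sum_Y|\cg_Y|\le\binom nkM(d-1,m-1).
\]
Since $|\ch|=\sum_ga(g)$, it remains to sum Lemma~\ref{lem:ineq} over $g\in\cg$.
\end{proof}

Taking $s=k$ and $x=1$ gives the recursion of~\cite{DSS}. Its solution with the boundary values $M(j,j)=n^j$ is the bound of~\cite{GMRT}, so Lemma~\ref{lem:rec} implies that bound as well.

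\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Fix $\lambda\ge1$, and let
\[
R=\frac{\binom nk}{\lambda\binom sk},\qquad S(d,m)=\sum_{i=0}^d\binom mi(k-1)^{m-i}R^i.
\]
We prove $M(d,m)\le(s/k)^m\lambda^{\mu(d,m)}S(d,m)$ for all $d\ge0$, by induction on $m$. For $m=0$ both sides equal $1$. For $d=0$, Lemma~\ref{lem:rec} with $x=1$ gives $M(0,m)\le(s/k)^m(k-1)^m$, as required.

Now let $d,m\ge1$. By Pascal's rule,
\begin{equation}\label{eq:pascal}
S(d,m)=(k-1)S(d,m-1)+R\,S(d-1,m-1).
\end{equation}
Conditioning on the last of the $m$ trials that define $X_m$,
\[
k\mu(d,m)=(k-1)\mu(d,m-1)+1+\mu(d-1,m-1).
\]
Let $\delta=\mu(d,m)-\mu(d,m-1)\ge0$. Substituting $\mu(d,m-1)=\mu(d,m)-\delta$ in the last identity, we obtain
\begin{equation}\label{eq:mu}
\mu(d,m)=\mu(d,m-1)+\delta=\mu(d-1,m-1)+1-(k-1)\delta.
\end{equation}
Apply Lemma~\ref{lem:rec} with $x=\lambda^\delta\ge1$, and recall that $\binom nk/\binom sk=\lambda R$. By the induction hypothesis,
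\begin{align*}
M(d,m)&\le\Big(\frac sk\Big)^m\Big((k-1)\lambda^{\mu(d,m-1)+\delta}S(d,m-1)+\lambda^{\mu(d-1,m-1)+1-(k-1)\delta}R\,S(d-1,m-1)\Big)\\
&=\Big(\frac sk\Big)^m\lambda^{\mu(d,m)}S(d,m),
\end{align*}
where the equality uses~\eqref{eq:mu} and then~\eqref{eq:pascal}. This proves~\eqref{eq:general}, and hence~\eqref{eq:upper}.
\end{proof}

\section{Open Questions}

\noindent{\bf The exact exponent.} Is $k\mu_k(d,m)$ the true exponent of $n$ for all fixed $k,d,m$? It is for $(k,d,m)=(2,1,2)$~\cite{KST} and for $(2,2,3)$~\cite{Men}. The general question includes Zarankiewicz's problem, as well as the gap between $17/10$ and $7/4$ at $(2,1,3)$. Our results resolve neither.

\vspace{0.05in}\noindent{\bf The error term.} For fixed $k$ and $m=kd$, the exponent falls short of $kd$ by an amount between $\Omega(\sqrt d)$ and $O(\sqrt{d\log d})$. The logarithm comes from the union bound over boxes in Lemma~\ref{lem:random}. Can it be removed?

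\vspace{0.05in}\noindent{\bf The exact base.} For fixed $n$ and $k$, the limit in Corollary~\ref{cor:base} lies between $((n-k+1)/k)^k$ and $\binom nk$. For $k=2$ and large $n$, these differ by a factor of about $2$. What is its value?

\end{document}
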